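\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The Tang--Zhang conjecture by hand]{The Tang--Zhang conjecture by hand:\\
an integer counterexample and a short proof for $p\ge2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zeng, Liu and Ratnavelu disproved the Tang--Zhang Schatten norm conjecture
with two real rank-one $2\times2$ matrices at $p=3/2$. The number $207/200$
separates their ratio from the conjectured constant. We prove this theorem
in a few lines of hand arithmetic, using two integer matrices.
We also give a short elementary proof of Qiu's theorem that the conjecture
holds for $p\ge2$, and determine all cases of equality for finite $p$.
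This recovers the other two theorems of Zeng, Liu and Ratnavelu.
\end{abstract}

\maketitle

\section{Known results and what is new}

Write $|A|=(A^*A)^{1/2}$ and $\|A\|_p=(\Tr|A|^p)^{1/p}$.
For $m\ge2$ and $1<p<\infty$, define $x>1$ and $C_{p,m}$ by
\[
 x^p=2x+m-1,\qquad
 C_{p,m}=\frac{\sqrt{x(x+m-1)}}{(x^p+m-1)^{1/p}}.
\]
Tang and Zhang \cite{TZ} conjectured that all complex $n\times n$ matrices
satisfy
\begin{equation}\label{TZ}
 \|A_1+\dots+A_m\|_p\le C_{p,m}\,\bigl\||A_1|+\dots+|A_m|\bigr\|_p .
\end{equation}
They showed that no smaller constant works for all $n$, and proved
\eqref{TZ} for $p=2$. The case $m=p=2$ is Lee's conjecture, first proved by
Lin and Zhang \cite{LZ}. The main theorem of Zeng, Liu and Ratnavelu is the
following.

\begin{theorem}[{\cite[Theorem 1.1]{ZLR}}]\label{main}
There are real rank-one $2\times2$ matrices $A_1,A_2$ such that
\[
 \frac{\|A_1+A_2\|_{3/2}}{\bigl\||A_1|+|A_2|\bigr\|_{3/2}}
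 >\frac{207}{200}>C_{3/2,2}.
\]
In particular, the Tang--Zhang conjecture is false.
\end{theorem}

The proof in \cite{ZLR} finds singular values through Gram matrices and
encloses four irrational powers. It rests on seven rational inequalities
involving integers of up to twenty digits. Qiu \cite{Qiu} independently gave
a similar example, evaluated numerically, and an analytic disproof for $m=2$
and all $1<p<2$. Pang \cite{Pang} gave an analytic disproof for all $m\ge2$
and $1<p<2$. These analytic arguments do not address the separating value
$207/200$.

Our proof of Theorem~\ref{main}, in Section~\ref{sec:main}, uses integer
matrices for which both sums are diagonal. No singular values have to be
computed, and the four enclosures disappear: the sixth power of the ratio is
exactly $8125/6561$.

We also prove the following.

\begin{theorem}\label{pos}
Let $m\ge2$, $2\le p<\infty$ and $s=(x-1)/(x+m-1)$. Then \eqref{TZ} holds.
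Equality holds if and only if there is a positive semidefinite $K$ with
\begin{equation}\label{eqcase}
 A_kA_k^*=K^2\quad\text{for all }k,\qquad
 A_jA_k^*=sK^2\quad\text{for all }j\ne k .
\end{equation}
\end{theorem}

Two cases are proved in \cite{ZLR} by separate arguments: summands of rank at
most one, with the equality cases, and $(m,p)=(2,4)$, without them.
The general inequality is due to Qiu \cite{Qiu}. His proof derives a tensor
product inequality from the spectral radius of a completely positive map,
obtains a square-function estimate by complex interpolation, and uses it to
reduce to a low-rank case. Our proof, in Section~\ref{sec:pos}, replaces
these steps by one explicit auxiliary matrix and an average over roots of
unity. To our knowledge the equality classification in arbitrary rank is new.
We do not determine the best constant for $1<p<2$.

\section{Proof of the main theorem}\label{sec:main}

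\begin{proof}[Proof of Theorem~\ref{main}]
Let $A_1,A_2$ be the two matrices
\[
 \begin{pmatrix}8\\ \pm1\end{pmatrix}\begin{pmatrix}2&\pm1\end{pmatrix}
 =\begin{pmatrix}16&\pm8\\ \pm2&1\end{pmatrix}.
\]
For nonzero vectors $u,v$ we have $|uv^*|=(\|u\|_2/\|v\|_2)\,vv^*$, as one
sees by squaring. Here the factor is $\sqrt{65/5}=\sqrt{13}$. The
off-diagonal entries cancel in both sums:
\[
 A_1+A_2=2\diag(16,1),\qquad |A_1|+|A_2|=2\sqrt{13}\,\diag(4,1).
\]
Since $16^{3/2}=64$ and $4^{3/2}=8$, the ratio $R$ of their norms satisfies
\[
 R^6=\frac{65^4}{13^3\cdot9^4}=\frac{8125}{6561}>1.23 .
\]

The equation for $x$ reads $\sqrt x-1/x=2$. Its left side is increasing, and
at $4.87$ it exceeds $2.206-0.206=2$. Hence $x<4.87$. Using
$x^{3/2}+1=2(x+1)$ and $x^3=(2x+1)^2=4x(x+1)+1$, we get
\[
 C_{3/2,2}^6=\frac{x^3}{16(x+1)}=\frac x4+\frac1{16(x+1)} .
\]
The last expression increases for $x>0$, so it is less than
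$1.2175+0.011<1.229$. Finally, $(207/200)^6=1.2292\ldots$ lies between
$1.229$ and $1.23$.
\end{proof}

\subsection*{Where the example comes from}
This paragraph is not needed for either theorem. Let $\omega=e^{2\pi i/m}$
and $W=\diag(1,\omega,\dots,\omega^{m-1})$. For nonzero
$u,v\in\mathbb R^m$ put $A_k=W^kuv^*W^{-k}$. Summing over $k$ again cancels
the off-diagonal entries, so the ratio of norms is
\[
 \frac{\|v\|_2\,\|(u_iv_i)_i\|_p}{\|u\|_2\,\|(v_i^2)_i\|_p}.
\]
For $v=(\sqrt x,1,\dots,1)$ and $u=(1,\varepsilon,0,\dots,0)$ this equals
\[
 C_{p,m}\,\frac{(1+x^{-p/2}\varepsilon^p)^{1/p}}{(1+\varepsilon^2)^{1/2}},
\]
which exceeds $C_{p,m}$ for small $\varepsilon>0$ whenever $1<p<2$. This
recovers the failure of \eqref{TZ} in the whole range found by Qiu and Pang,
by a diagonalized variant of their constructions.

At $p=3/2$, H\"older's inequality shows that $u_i=v_i^3$ is optimal for a
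given $v$. Taking $v=(2,1)$ gives our pair. Up to scale, it is the member of
Qiu's two-parameter family \cite{Qiu} with inner products $3/5$ and $63/65$.
His numerical example has inner products $3/5$ and $24/25$.

\section{The inequality for $p\ge2$}\label{sec:pos}

Write $\Re T=(T+T^*)/2$. We use the triangle inequality and H\"older's
inequality $\|BC\|_{p/2}\le\|B\|_p\|C\|_p$ for Schatten norms \cite{Bhatia}.
We also use that, for Hermitian $H$ and in any orthonormal basis,
\begin{equation}\label{jensen}
 \sum_i|H_{ii}|^r\le\|H\|_r^r\qquad(r\ge1).
\end{equation}
This is Jensen's inequality, since the diagonal of $H$ is the image of its
eigenvalues under a doubly stochastic matrix.

Put $\xi=(x,1,\dots,1)\in\mathbb R^m$. The following scalar bound is obtained
by calculus in \cite{ZLR,Qiu}.

\begin{lemma}\label{scalar}
Let $y=(y_0,\dots,y_{m-1})$ have nonnegative entries with sum $\sigma$. Then
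$y_0\sigma\le C_{p,m}^2\|y\|_p^2$, and equality forces $y$ to be a multiple
of $\xi$.
\end{lemma}

\begin{proof}
Put $\tau=x+m-1$, so that $\tau+x=x^p$ and $\|\xi\|_p^p=2\tau$. By the
arithmetic--geometric mean and H\"older inequalities,
\begin{align*}
 2\sqrt{x\tau y_0\sigma}\le\tau y_0+x\sigma
 &=x\,(x^{p-1}y_0+y_1+\dots+y_{m-1})\\
 &\le x\|\xi\|_p^{p-1}\|y\|_p=2x\tau\,\|y\|_p/\|\xi\|_p .
\end{align*}
This is the claim, because $C_{p,m}=\sqrt{x\tau}/\|\xi\|_p$. Equality in
H\"older's inequality forces $y$ to be a multiple of $\xi$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{pos}]
Assume that not all $A_k$ vanish. Take reduced singular value decompositions
$A_k=U_kD_kV_k^*$. Thus $U_k^*U_k=V_k^*V_k=I$, and $D_k$ is diagonal and
positive definite (the blocks are empty if $A_k=0$). Put
\[
 U=(U_1\ \cdots\ U_m),\quad V=(V_1\ \cdots\ V_m),\quad
 D=\bigoplus_kD_k=\diag(d_i),\quad \Gamma=V^*V .
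\]
Then $S:=\sum A_k=UDV^*$ and $P:=\sum|A_k|=VDV^*$. Both $U^*U$ and $\Gamma$
have block-diagonal part $I$.

\smallskip
\emph{Step 1: harmonic means.} Define the Hermitian matrix $X$ entrywise by
\[
 X_{ij}=\frac{2d_id_j}{d_i+d_j}\,\Gamma_{ij}.
\]
Its block-diagonal part is $D$, and
\begin{equation}\label{lyap}
 \Re(DX)=D\Gamma D .
\end{equation}
Hence $SS^*=UD\Gamma DU^*=\Re\bigl((UD)(UX)^*\bigr)$. Since $p/2\ge1$,
\begin{equation}\label{S}
 \|S\|_p^2=\|SS^*\|_{p/2}\le\|UD\|_p\,\|UX\|_p .
\end{equation}

Let $T=D^{1/2}XD^{-1/2}$. By \eqref{lyap}, $\Re T=D^{1/2}V^*VD^{1/2}$, which
has the same nonzero eigenvalues as $P$. In an orthonormal basis making $T$
triangular, the diagonal of $T$ lists the eigenvalues of $X$. These are real,
so they also form the diagonal of $\Re T$. By \eqref{jensen},
\begin{equation}\label{X}
 \|X\|_p\le\|P\|_p .
\end{equation}

\emph{Step 2: roots of unity.} Let $\omega=e^{2\pi i/m}$ and
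$Z=\bigoplus_k\omega^kI$, with the same block sizes as $D$. The
block-diagonal part of any matrix $B$ is
$\frac1m\sum_{a=0}^{m-1}Z^aBZ^{-a}$, and likewise with $Z^{-1}$ in place of
$Z$. Apply this to $X$ and to $U^*U$. The matrices $R_a=m^{-1/2}UZ^aX$ then
satisfy
\begin{equation}\label{R}
 UX=\sqrt m\,R_0,\qquad
 \sum_aR_aZ^{-a}=\sqrt m\,UD,\qquad
 \sum_aR_a^*R_a=X^2 .
\end{equation}

Put $y_a=\|R_a\|_p$. By the third identity, the positive semidefinite block
matrix $(R_aR_b^*)_{a,b}$ has the same nonzero eigenvalues as $X^2$. Apply
\eqref{jensen} to it with $r=p/2$, in a basis that diagonalizes each diagonal
block. This gives $\|y\|_p\le\|X\|_p$. Now \eqref{S}, the first two
identities in \eqref{R}, Lemma~\ref{scalar} and \eqref{X} give
\begin{equation}\label{chain}
 \|S\|_p^2\le y_0\Bigl\|\sum_aR_aZ^{-a}\Bigr\|_p
 \le y_0\sum_ay_a\le C_{p,m}^2\|y\|_p^2\le C_{p,m}^2\|P\|_p^2 .
\end{equation}
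This is \eqref{TZ}.
\end{proof}

Two ingredients above are classical. Inequality \eqref{X} is a case of the
arithmetic--geometric mean inequality of Bhatia and Davis \cite{BD}, proved
here by Ky Fan's comparison of the eigenvalues of $T$ and $\Re T$
\cite[Chapter III]{Bhatia}. For averaging over roots of unity see
\cite{Pinch}.

\section{Equality}

Let $M$ be the $m\times m$ matrix with diagonal entries $1$ and all other
entries $s$. Its eigenvalues are
\[
 c_0=1-s+ms=(1-s)x,\qquad c_1=\dots=c_{m-1}=1-s=\frac m{x+m-1}.
\]
The zero family satisfies \eqref{eqcase} with $K=0$, so we exclude it. We
keep the notation of Section~\ref{sec:pos}.

\begin{proof}[Condition \eqref{eqcase} implies equality]
Since $A_kA_k^*=K^2$ for every $k$, we may choose all $U_k$ equal and all
$D_k$ equal. Then \eqref{eqcase} says that $\Gamma=M\otimes I$. So $P$ has the
same nonzero eigenvalues as $D^{1/2}\Gamma D^{1/2}=M\otimes D_1$, and
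\[
 \|P\|_p=(1-s)\|\xi\|_p\|K\|_p .
\]
Also $SS^*=mc_0K^2=(1-s)^2x(x+m-1)K^2$. Hence $\|S\|_p=C_{p,m}\|P\|_p$.
\end{proof}

\begin{proof}[Equality implies \eqref{eqcase}]
Every step of \eqref{chain} is an equality. By Lemma~\ref{scalar}, $y$ is a
positive multiple of $\xi$, so $y_a/\sum_by_b=c_a/m$. The Schatten $p$-norm is
strictly convex for $1<p<\infty$ \cite{McC}: equality in the triangle
inequality forces nonzero summands to be positive multiples of their sum.
Thus $R_aZ^{-a}=(c_a/m)\sqrt m\,UD$. Since $Z$ commutes with $D$, this says
\begin{equation}\label{prop}
 UZ^aX=c_a\,UZ^aD\qquad(0\le a<m).
\end{equation}
Multiply on the left by $\frac1mZ^{-a}U^*$ and sum over $a$ to get
\begin{equation}\label{Xeq}
 X=(1-s)D+s\,U^*UD .
\end{equation}

Substituting \eqref{Xeq} into \eqref{prop} with $a=0$ gives $UU^*U=mU$. But
$UU^*$ is the sum of the $m$ orthogonal projections $U_kU_k^*$, so each of
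them fixes every column of $U$. These projections therefore coincide.

Since $X$ is Hermitian and $s>0$, \eqref{Xeq} shows that $D$ commutes with
$U^*U$. In blocks, $D_jU_j^*U_k=U_j^*U_kD_k$. Multiplying by $U_j$ on the left
and $U_k^*$ on the right shows that $K:=U_kD_kU_k^*$ does not depend on $k$.
Thus $A_kA_k^*=K^2$.

By \eqref{Xeq}, $D$ also commutes with $X$, so \eqref{lyap} becomes
\[
 D\Gamma D=DX=(1-s)D^2+s\,DU^*UD .
\]
For $j\ne k$, multiply the $(j,k)$ block by $U_j$ on the left and $U_k^*$ on
the right. The result is $A_jA_k^*=sK^2$.
\end{proof}

This completes the proof of Theorem~\ref{pos}. The other two theorems of
\cite{ZLR} are special cases.

\begin{itemize}
\item For a nonzero family with ranks at most one, \eqref{eqcase} says that
$K=r\,uu^*$ and $A_k=r\,uv_k^*$, where $r>0$, $u$ is a unit vector, and the
$v_k$ have Gram matrix $M$. As $M$ is positive definite, such families exist
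exactly when $n\ge m$. This gives \cite[Theorem 1.2]{ZLR}, including
sharpness and the equality cases.
\item For $m=2$ and $p=4$ we have $x^4+1=2(x+1)$, so
$C_{4,2}^4=x^2(x+1)/2$. By the previous item the constant is attained for
every $n\ge2$. This gives \cite[Theorem 1.3]{ZLR}.
\end{itemize}

\end{document}
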